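\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\Roman*)}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}

\begin{document}
\title[Moduli of continuity for $\Lambda$-Fleming-Viot processes]{A short proof of the exact moduli of continuity for $\Lambda$-Fleming-Viot processes with Brownian spatial motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zhou determined the exact global and local moduli of continuity of the ancestry process of a $\Lambda$-Fleming-Viot process with Brownian spatial motion, for measures $\Lambda$ that have an atom at $0$ or are comparable near $0$ to a Beta$(2-\beta,\beta)$ law with $1<\beta<2$. We give a short, self-contained proof, in which the only estimates on the coalescent are two bounds on the expected number of blocks. The proof applies to every $\Lambda$ with $\beta:=\liminf_n\log\gamma_n/\log n>1$, where $\gamma_n$ is the rate of decrease of the number of blocks. For $h(t)=\sqrt{t\log(1/t)}$, the global modulus is $\sqrt{2\beta/(\beta-1)}\,h(t)$ and both local moduli are $\sqrt{2/(\beta-1)}\,h(t)$. Under the hypotheses of Liu and Zhou, their upper limits are shown to be limits.
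\end{abstract}
\maketitle

\section{Introduction}
A Fleming-Viot process records the distribution of types in an infinite population subject to reproduction and mutation; see Ethier and Kurtz \cite{EK} for a survey. In the $\La$-Fleming-Viot process one parent may replace a positive fraction of the population, and the genealogy is the $\La$-coalescent of Pitman \cite{Pitman} and Sagitov \cite{Sagitov}. Here the types are points of $\RR^d$ and mutation is Brownian motion. The question is how far an individual can be from its ancestor of a short time ago.

For a single Brownian path the answer is L\'evy's modulus $\sqrt2\,h$, where $h(t)=\sqrt{t\log(1/t)}$. For the historical paths of super-Brownian motion, Dawson et al.\ \cite{DIP} found the modulus $2h$; see also Perkins \cite[Section III.1]{Perkins}. Tribe \cite{Tribe} obtained the local modulus at time $0$, and Dawson and Vinogradov \cite{DV} treated stable branching.

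Fleming-Viot processes do not have the branching property on which these works rely. Their genealogy is instead available through the lookdown representation of Donnelly and Kurtz \cite{DK96,DK99}. With this tool Liu and Zhou proved compactness of the support \cite{LZ1}, then a modulus of continuity with a non-sharp constant \cite{LZ2}, and finally the exact global and local moduli \cite[Theorems 4.1 and 4.3]{LZ3}. The upper bounds in \cite{LZ3} combine the non-sharp modulus of \cite{LZ2}, exponential estimates for the time of coming down from infinity, and the nested partitions of \cite{DIP}. The lower bounds use a concentration estimate of Berestycki et al.\ \cite[Proposition 12]{BBL} for the number of blocks.

The purpose of this paper is to prove the two theorems of \cite{LZ3} without any of these inputs. Let $N_n(t)$ be the number of blocks at time $t$ in the coalescent started from $n$ blocks. All our estimates on the coalescent come from the identity
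\[
\frac{d}{dt}\EE N_n(t)=-\EE\gamma_{N_n(t)}.
\]
Jensen's inequality turns it into an upper bound on the mean number of ancestors. A union bound and one dyadic decomposition then give the sharp upper bounds on the moduli. Monotonicity of $\gamma_n$ turns the same identity into an upper bound on the mean number of lineages lost, and Markov's inequality then gives the sharp lower bounds. The global, left and right moduli are handled together. The argument also needs less of $\La$ and, in the setting of \cite{LZ3}, yields limits rather than upper limits.

The ingredients have precedents. The dyadic decomposition is L\'evy's; see \cite[Theorem 1.14]{MP}. Testing an increment only on those lineages that survive for one more grid step is the device used for super-Brownian motion in the proof of \cite[Theorem III.1.3]{Perkins}, and gaps of the same kind occur in \cite{DIP,LZ3}. Jensen's inequality is applied to the number of blocks in, for example, Johnston et al.\ \cite{JKR}. Our lower bound rests on the independence of the displacements along distinct lineages, as does that of \cite{LZ3}.

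Section \ref{sec:coa} recalls the $\La$-coalescent and states the conditions on $\La$. Section \ref{sec:look} describes the lookdown representation and the ancestry process. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Numbered references to \cite{LZ3} follow its arXiv version.

\section{$\La$-coalescent}\label{sec:coa}

\subsection{The $\La$-coalescent}
Let $\La$ be a nonzero finite measure on $[0,1]$ with $\La(\{1\})=0$. Write $\NN=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The $\La$-coalescent is the process of partitions of $\NN$, started from singletons, whose restriction to each $[n]$ is the following Markov chain: when $m$ blocks are present, any given $k\ge2$ of them merge at rate
\[
\lambda_{m,k}=\int_{[0,1]}x^{k-2}(1-x)^{m-k}\La(dx).
\]
Let $N_n(t)$ be the number of blocks of this restriction at time $t$. As $n\to\infty$, it increases to the total number of blocks $N(t)$.

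\subsection{Coming down from infinity}
With $n$ blocks present, the number of blocks decreases at mean rate
\begin{equation}\label{eq:gamma}
\gamma_n=\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k}
=\int_{[0,1]}\frac{nx-1+(1-x)^n}{x^2}\,\La(dx).
\end{equation}
Here and below, integrands are extended to $x=0$ by continuity. We have $\gamma_1=0$ and
\begin{equation}\label{eq:diff}
\gamma_{n+1}-\gamma_n=\int_{[0,1]}\frac{1-(1-x)^n}{x}\,\La(dx)>0 .
\end{equation}
Schweinsberg \cite{Sch} proved that the coalescent comes down from infinity, meaning that $N(t)<\infty$ a.s.\ for all $t>0$, exactly when $\sum_{n\ge2}1/\gamma_n<\infty$. We will not need this criterion.

\subsection{Conditions for the main results}
Define
\begin{equation}\label{eq:beta}
\beta:=\liminf_{n\to\infty}\frac{\log\gamma_n}{\log n}.
\end{equation}
Our standing assumption is $\beta>1$. For the relation between indices of this kind and the small-time behavior of $N(t)$, see Berestycki et al.\ \cite{BBL2}. The hypothesis of the theorems in \cite{LZ3} is the following.

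\begin{condition}\label{con:LZ}
Either $\La(\{0\})>0$, in which case we put $\beta_0=2$, or $\La(\{0\})=0$ and there are $\beta_0\in(1,2)$, $x_0\in(0,1)$ and $A_1,A_2>0$ such that
\[
A_1x^{1-\beta_0}dx\le\La(dx)\le A_2x^{1-\beta_0}dx\quad\text{on }[0,x_0].
\]
\end{condition}

\begin{lemma}\label{le:rate}
Under Condition \ref{con:LZ}, $\log\gamma_n/\log n\to\beta_0$. In particular, $\beta=\beta_0$.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:diff} lies between $\frac12\min(n,1/x)$ and $\min(n,1/x)$. If $\La(\{0\})>0$, the integral is therefore of order $n$. In the other case, the interval $(x_0,1]$ contributes $O(1)$ and, for $n\ge1/x_0$, the interval $[0,x_0]$ contributes a quantity of order
\[
n\int_0^{1/n}x^{1-\beta_0}dx+\int_{1/n}^{x_0}x^{-\beta_0}dx\asymp n^{\beta_0-1}.
\]
Summation gives $\gamma_n\asymp n^{\beta_0}$ in both cases.
\end{proof}

\section{$\La$-Fleming-Viot process and its lookdown representation}\label{sec:look}

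\subsection{Lookdown representation}
We use the construction of \cite{DK99}; see also Birkner and Blath \cite{BB}. Each level $k\in\NN$ carries one particle, located at $X_k(t)\in\RR^d$ at time $t$. The system is built from three independent ingredients:
\begin{itemize}
\item initial locations $X_k(0)$, independent with common law $\nu$;
\item independent standard Brownian motions $B_1,B_2,\ldots$ in $\RR^d$;
\item a Poisson point process of birth events $(u,J)$, where $u>0$ is a time and $J\subseteq\NN$, with intensity
\[
du\otimes\Big(\La(\{0\})\sum_{i<j}\delta_{\{i,j\}}(dJ)+\int_{(0,1]}x^{-2}\La(dx)\,Q_x(dJ)\Big).
\]
Under $Q_x$, the levels belong to $J$ independently, each with probability $x$.
\end{itemize}
At a birth event $(u,J)$, all levels in $J$ receive a copy of the particle at level $\min J$, and the remaining particles move up in order. That is, $X_k(u)=X_{\phi_J(k)}(u-)$, where the parent level is
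\[
\phi_J(k)=\begin{cases}\min J,&k\in J,\\ k-(|J\cap[k]|-1)^+,&k\notin J.\end{cases}
\]
Note that $\phi_J(k)\le k$, and that the first $k$ levels are affected only if $|J\cap[k]|\ge2$. Such events occur at a finite rate, and between them $X_k$ has the same increments as $B_k$. The limit $X(t)=\lim_n n^{-1}\sum_{k\le n}\delta_{X_k(t)}$ is the $\La$-Fleming-Viot process with Brownian spatial motion started at $\nu$. We write $\mathcal G$ for the $\sigma$-field generated by the birth events, and $B$ for a standard Brownian motion in $\RR^d$.

\subsection{$\La$-coalescent in the lookdown representation}
For $s\le t$, let $L_i^t(s)$ be the level at time $s$ of the ancestor of the particle at level $i$ at time $t$. It is obtained from $i$ by applying the maps $\phi_J$ of the events in $(s,t]$, latest first. Put
\[
N_n(s,t)=\#\{L_i^t(s):i\in[n]\},\qquad N(s,t)=\#\{L_i^t(s):i\in\NN\}.
\]
Two distinct levels have the same image under $\phi_J$ exactly when both lie in $J$. So, backwards in time, any given $k$ out of $m$ lineages merge at rate $\lambda_{m,k}$. Hence, for fixed $s<t$, the $\mathcal G$-measurable variables $N_n(s,t)$ and $N(s,t)$ have the laws of $N_n(t-s)$ and $N(t-s)$.

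\subsection{Ancestry process}
The ancestral path of the particle at level $i$ at time $t$ is
\[
X_{i,t}(s)=X_{L_i^t(s)}(s),\qquad 0\le s\le t.
\]
A child is born at the location of its parent, so this path is continuous. In particular it agrees with the path in \cite{LZ2,LZ3}, which is written with left limits and the left-continuous version of $L_i^t$. For $0\le r\le s\le t$, the maximal dislocation is
\[
H^t(r,s)=\sup_{i\in\NN}|X_{i,t}(s)-X_{i,t}(r)|,
\]
and we abbreviate $H(s,t)=H^t(s,t)$. For $u\le t$, the restriction of $X_{i,t}$ to $[0,u]$ is $X_{j,u}$ with $j=L_i^t(u)$. Therefore, simultaneously for all $0\le r\le s\le u\le t$,
\begin{equation}\label{eq:mono}
H^t(r,s)\le H^u(r,s)\qquad\text{and}\qquad H(r,t)\le H(r,s)+H(s,t).
\end{equation}

\begin{lemma}\label{le:gauss}
Given $\mathcal G$, each increment $X_{i,t}(t)-X_{i,t}(s)$ has the law of $B(t-s)$. Finitely many such increments are conditionally independent if every two of them refer either to non-overlapping time intervals, or to the same interval $[s,t]$ and to particles with different ancestors at time $s$.
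\end{lemma}

\begin{proof}
The set $\{(L_i^t(u),u):s<u<t\}$ is a $\mathcal G$-measurable finite union of segments $\{k\}\times I$, of total length $t-s$. The increment in question is the sum, over these segments, of the increment of $B_k$ on $I$. Two lineages that share a level at some time coincide at all earlier times. So in both of the stated cases the two sets are disjoint. The claims follow because the $B_k$ have independent increments and are independent of each other and of $\mathcal G$.
\end{proof}

\section{Main results}\label{sec:main}
In both theorems the dimension $d$ and the initial law $\nu$ are arbitrary, $h(x)=\sqrt{x\log(1/x)}$, and $\beta$ is given by \eqref{eq:beta}.

\begin{theorem}\label{th:global}
Suppose that $\beta>1$, and let $T>0$. Almost surely,
\[
\limsup_{\ep\to0+}\ \sup_{\ep\le t\le T}\frac{H^t(t-\ep,t)}{h(\ep)}=\sqrt{\frac{2\beta}{\beta-1}}.
\]
If $\log\gamma_n/\log n$ converges, then the upper limit is a limit.
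\end{theorem}

\begin{theorem}\label{th:local}
Suppose that $\beta>1$, and fix $t>0$ and $s\ge0$. Almost surely,
\[
\limsup_{\ep\to0+}\frac{H^t(t-\ep,t)}{h(\ep)}
=\limsup_{\ep\to0+}\frac{H^{s+\ep}(s,s+\ep)}{h(\ep)}=\sqrt{\frac{2}{\beta-1}}.
\]
If $\log\gamma_n/\log n$ converges, then both upper limits are limits.
\end{theorem}

\begin{remark}
By Lemma \ref{le:rate}, these statements contain \cite[Theorems 4.1 and 4.3]{LZ3}, with limits in place of upper limits. They also cover measures that fail Condition \ref{con:LZ}, such as $\La=\sum_{j\ge1}2^{-j(2-\beta)}\delta_{2^{-j}}$ with $1<\beta<2$.
\end{remark}

\begin{remark}
The applications to the support of $X(t)$ in \cite{LZ3} are derived there from the moduli of the ancestry process and a separate lemma, which places all particles in the support at all times. We do not repeat that derivation. The upper bounds it uses are stated in \cite{LZ3} under the assumption $\sum_{k>m}1/\lambda_k=O(m^{1-\beta_0})$, where $\beta_0>1$ and $\lambda_k\le\gamma_k$ is the total merger rate. They too follow from the theorems above: the assumption gives $m/\gamma_{2m}=O(m^{1-\beta_0})$, whence $\beta\ge\beta_0$.
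\end{remark}

\section{Estimates and proofs}\label{sec:proofs}
Throughout this section,
\[
a:=\frac1{\beta-1}.
\]
The constants in the two theorems are then $\sqrt{2(a+\kappa)}$, with $\kappa=1$ in the global case and $\kappa=0$ in the local cases.

We use two elementary facts about $h$. First, since $\log\PP(|B(1)|>x)\sim-x^2/2$ as $x\to\infty$, for each $c>0$ we have
\begin{equation}\label{eq:tail}
\PP\big(|B(\ep)|>ch(\ep)\big)=\ep^{c^2/2+o(1)}\quad\text{as }\ep\to0+.
\end{equation}
Second, $h$ is increasing on $(0,1/e]$, and
\begin{equation}\label{eq:h}
h(\rho\ep)\le\sqrt{\rho\log(e/\rho)}\;h(\ep)\quad\text{for }0<\rho\le1,\ 0<\ep\le1/e.
\end{equation}
In particular, $h(\delta)=o(h(\ep))$ when $\delta/\ep\to0$.

\subsection{Two estimates on the number of blocks}

\begin{lemma}\label{le:blocks}
\leavevmode
\begin{enumerate}
\item\label{it:loss} For all $n\ge2$ and $t>0$, we have $\EE[n-N_n(t)]\le t\gamma_n$.
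\item\label{it:mean} For each $b>a$ there is a constant $C$ such that $\EE N(t)\le Ct^{-b}$ for $0<t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n\ge2$ and let $f(t)=\EE N_n(t)-1$, which is positive. The forward equation for the finite chain $N_n$ gives $f'(t)=-\EE\gamma_{N_n(t)}$. As $\gamma_k$ increases with $k$, we get $f'\ge-\gamma_n$, which proves \ref{it:loss}.

If $b>a$, then $1+1/b<\beta$. So there is $\eta>0$ such that $\gamma_k\ge\eta(k-1)^{1+1/b}$ for all $k\ge1$. By Jensen's inequality $f'\le-\eta f^{1+1/b}$, that is, $(f^{-1/b})'\ge\eta/b$. Hence $f(t)\le(\eta t/b)^{-b}$, and \ref{it:mean} follows on letting $n\to\infty$.
\end{proof}

\subsection{Upper bounds}
Let $E\subset[0,\infty)$ be a compact interval. Put $\kappa=0$ if $E$ is a single point and $\kappa=1$ otherwise. Let $D_n=\{j2^{-n}:j=0,1,\ldots\}$. We first bound the increments between nearby points of $D_n$, along the lineages that survive for a further time $2^{-n}$.

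\begin{lemma}\label{le:grid}
Let $c>\sqrt{2(a+\kappa)}$. Almost surely, for all large $n$,
\begin{equation}\label{eq:grid}
H^{s+2^{-n}}(r,s)\le c\,h(s-r)
\end{equation}
for all $r,s\in D_n$ with $0<s-r\le n2^{-n}$ and $\operatorname{dist}(s,E)\le n2^{-n}$.
\end{lemma}

\begin{proof}
Choose $b>a$ with $b+\kappa<c^2/2$. The left side of \eqref{eq:grid} is the supremum of $|X_{j,s}(s)-X_{j,s}(r)|$ over the levels $j$ at time $s$ that have descendants at time $s+2^{-n}$. These levels form a $\mathcal G$-measurable set of size $N(s,s+2^{-n})$. Condition on $\mathcal G$ and take a union bound. By Lemma \ref{le:gauss}, Lemma \ref{le:blocks}\,\ref{it:mean} and \eqref{eq:tail}, inequality \eqref{eq:grid} fails with probability at most
\[
\EE N(2^{-n})\;\PP\big(|B(s-r)|>ch(s-r)\big)\le2^{(b-c^2/2+o(1))n},
\]
uniformly over the pairs $(r,s)$ considered. There are $O(n^22^{\kappa n})$ such pairs, so the Borel-Cantelli lemma applies.
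\end{proof}

\begin{proposition}\label{pr:upper}
Let $c>\sqrt{2(a+\kappa)}$. Almost surely, $H(s,t)\le ch(t-s)$ for all sufficiently short intervals $[s,t]\subset[0,\infty)$ that meet $E$.
\end{proposition}

\begin{proof}
Choose $c_0\in(\sqrt{2(a+\kappa)},c)$ and $c_1>\sqrt{2(a+1)}$. Apply Lemma \ref{le:grid} to $E$ with constant $c_0$, and to $[0,1+\max E]$ with constant $c_1$. Almost surely, both conclusions hold for all $n\ge n_0$, for some random $n_0\ge5$.

Let $[s,t]$ meet $E$ and have length $\ep\le n_02^{-n_0}$. Define $n\ge n_0$ by
\[
(n+1)2^{-n-1}<\ep\le n2^{-n},
\]
and for $k\ge n$ put
\[
s_k=2^{-k}\lceil2^ks\rceil,\qquad t_k=2^{-k}\big(\lfloor2^kt\rfloor-1\big).
\]
Then $s_k\downarrow s$ and $t_k\uparrow t$. Also $s_n<t_n$, because $\ep>3\cdot2^{-n}$. The extra step back in the definition of $t_k$ ensures that
\[
t_k+2^{-k}\le t .
\]
So by \eqref{eq:mono}, the bound \eqref{eq:grid} for a pair of points of $D_k\cap[s,t_k]$ applies to every ancestral path $X_{i,t}$.

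Over $[s_n,t_n]$, each such path therefore has an increment of norm at most $c_0h(\ep)$. For $k>n$, the intervals $[s_k,s_{k-1}]$ and $[t_{k-1},t_k]$ have endpoints in $D_k\cap[s,t_k]$ and length at most $2^{1-k}$. Over each of them the increment has norm at most $c_1h(2^{1-k})$. Summing, and using the continuity of the paths, we obtain
\[
H(s,t)\le c_0h(\ep)+2c_1\sum_{k\ge n}h(2^{-k}).
\]
By \eqref{eq:h}, the sum is at most a universal constant times $h(2^{-n})$. This is $o(h(\ep))$ as $\ep\to0$, since $2^{-n}<2\ep/n$. Thus the right side is at most $ch(\ep)$ once $\ep$ is small enough.
\end{proof}

\subsection{Lower bounds}
For an interval $I=[s,t]$, write $H(I)=H(s,t)$ and $N_m(I)=N_m(s,t)$.

\begin{lemma}\label{le:lower}
Let $I_1,\ldots,I_K\subset[0,\infty)$ be deterministic non-overlapping intervals of length $\ep$. For all $m\ge2$ and $x>0$,
\[
\PP\Big(\max_{k\le K}H(I_k)\le x\Big)\le\frac{2\ep\gamma_m}{m}+\exp\Big(-\frac{Km}{2}\,\PP\big(|B(\ep)|>x\big)\Big).
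\]
\end{lemma}

\begin{proof}
Let $S=\sum_{k\le K}N_m(I_k)$. The variable $Km-S$ is nonnegative, and its mean is at most $K\ep\gamma_m$ by Lemma \ref{le:blocks}\,\ref{it:loss}. Markov's inequality gives $\PP(S<Km/2)\le2\ep\gamma_m/m$.

Now condition on $\mathcal G$. At the right endpoint of each $I_k$, select $N_m(I_k)$ particles whose ancestors at the left endpoint are distinct. By Lemma \ref{le:gauss}, the increments of their ancestral paths over the respective intervals are $S$ independent copies of $B(\ep)$. Their norms are all at most $x$ with conditional probability
\[
\big(1-\PP(|B(\ep)|>x)\big)^S\le\exp\big(-S\,\PP(|B(\ep)|>x)\big).
\]
On $\{S\ge Km/2\}$, this is bounded by the second term in the statement.
\end{proof}

\subsection{Proofs of Theorems \ref{th:global} and \ref{th:local}}
Let $M(\ep)$ denote any one of
\[
\sup_{\ep\le t\le T}H(t-\ep,t),\qquad H(t-\ep,t),\qquad H(s,s+\ep),
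\]
with $\kappa=1$ in the first case and $\kappa=0$ in the other two. Proposition \ref{pr:upper}, with $E=[0,T]$, $\{t\}$ or $\{s\}$, gives
\[
\limsup_{\ep\to0+}M(\ep)/h(\ep)\le\sqrt{2(a+\kappa)}\quad\text{a.s.}
\]

For the reverse inequality, fix $0<c<\sqrt{2(a+\kappa)}$ and choose $b\in(0,a)$ such that
\[
\theta:=(b+\kappa-c^2/2)/b>0.
\]
For large $m$, apply Lemma \ref{le:lower} with $\ep=\ep_m:=m^{-1/b}$ and $x=ch(\ep_m)$. In the global case take $K=\lfloor T/\ep_m\rfloor$ consecutive intervals in $[0,T]$. In the local cases take the single interval $[t-\ep_m,t]$ or $[s,s+\ep_m]$. Thus $K=m^{\kappa/b+o(1)}$ in all cases. Let $F_m$ be the event that $H(I)\le ch(\ep_m)$ for each of these intervals $I$. By \eqref{eq:tail},
\begin{equation}\label{eq:F}
\PP(F_m)\le\frac{2\gamma_m}{m^{1+1/b}}+\exp\big(-m^{\theta+o(1)}\big).
\end{equation}
Since $1+1/b>\beta$, the right side tends to $0$ along a subsequence. By Fatou's lemma, almost surely $F_m$ fails for infinitely many $m$, and for these $m$ we have $M(\ep_m)>ch(\ep_m)$. Letting $c\uparrow\sqrt{2(a+\kappa)}$ along a sequence proves the three formulas for the upper limits.

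Finally, suppose that $\log\gamma_m/\log m\to\beta$. Then \eqref{eq:F} gives $\PP(F_m)=O(m^{-\eta})$ for some $\eta>0$. Take an integer $q>1/\eta$ and put $\delta_j=\ep_{j^q}$, so that $\delta_{j+1}/\delta_j\to1$. By the Borel-Cantelli lemma, almost surely for all large $j$ one of our intervals $I$ of length $\delta_j$ satisfies $H(I)>ch(\delta_j)$. For $\ep\in(\delta_{j+1},\delta_j]$, split $I$ into an interval $I'$ of length $\ep$ and an interval $I''$ of length $\delta_j-\ep=o(\ep)$. In the local cases, choose $I'$ to contain the fixed endpoint. Proposition \ref{pr:upper}, applied to a fixed bounded interval, and \eqref{eq:h} show that $H(I'')=o(h(\ep))$. By \eqref{eq:mono},
\[
M(\ep)\ge H(I')\ge H(I)-H(I'')\ge(c-o(1))\,h(\ep).
\]
Hence $\liminf_{\ep\to0+}M(\ep)/h(\ep)\ge c$ a.s., and we let $c\uparrow\sqrt{2(a+\kappa)}$ once more. \qed

\end{document}
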